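\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\init}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\UU{\mathbb{U}}
\def\X{\mathcal{X}}
\def\M{\mathcal{M}}
\def\aa{\mathfrak{a}}
\def\bb{\mathfrak{b}}

\begin{document}

\title[Semigroups of valuations in dimension at least 3]{Realizing semigroups by valuations in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational valuations of rational rank 1 centered in regular local rings of dimension $d$. We extend Kashcheyeva's construction of valuations by defining sequences from three variables to $d$ variables, and we find the least $d$ for which a given free semigroup is a value semigroup. We then show that for every $d\ge 3$ and every scheme $\X$ of finite type over $\ZZ$ there is a numerical semigroup which is the semigroup of a rational valuation on $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$, with $k$ an infinite field, if and only if $\X$ has a $k$-point. Hence the field-independent classification known in dimension 2 has no analogue in any higher dimension.
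\end{abstract}

\maketitle

\section{Introduction}

The problem behind this paper is to decide which semigroups occur as value semigroups of valuations dominating a regular local ring of dimension $d$. We consider valuations with values in $\QQ$ which are \emph{rational}, that is, whose residue field is the residue field $k$ of the ring. We say that a semigroup is \emph{realized over $k$ in dimension $d$} if it is the value semigroup of such a valuation dominating $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$. Other equicharacteristic regular local rings give no further semigroups (Lemma \ref{complete}).

In dimension 1 only $\NN$ occurs, up to scaling. Dimension 2 was settled by Spivakovsky \cite{Sp}, and for arbitrary residue fields by Cutkosky and Vinh \cite{CV}; for numerical semigroups this is the classical description of plane branches, see \cite{T1}. The criterion does not involve $k$.

{\it Let $\beta_0<\beta_1<\cdots$ be the minimal generators of a well ordered semigroup $S\subset\QQ_{\ge0}$, and let $n_i$ be the order of $\beta_i$ modulo $\beta_0\ZZ+\dots+\beta_{i-1}\ZZ$. Then $S$ is realized in dimension 2 if and only if $\beta_{i+1}>n_i\beta_i$ for all $i\ge1$.}

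For $d\ge 3$ there are necessary conditions on the growth of $S$, see \cite{CDK} and \cite{CT}. Sufficient conditions were given by Teissier \cite{T1} and Moghaddam \cite{Mog} for certain semigroups with $n_i\beta_i\in\beta_0\NN+\dots+\beta_{i-1}\NN$ for all $i$. Semigroups with this property are called \emph{free}. Kashcheyeva \cite[Theorem 5.1]{K1} constructed valuations on $k(x,y,z)$ from numerical data which need not be free, and showed by examples how intricate their semigroups can be. She also gave algorithms for generating sequences in dimension 3, see \cite{K1} and \cite{K2}. For numerical semigroups the problem asks for the semigroups of branches in $d$-space. It was studied by Castellanos \cite{Ca} and by Montgomery \cite{Mon}, who solved it in multiplicity 4 and lists the case $d=3$ as open.

In section \ref{defining} we extend \cite[Theorem 5.1]{K1} to any number of variables. The defining polynomials satisfy
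$$P_{\sigma(i)}=x_1^{r_i}P_i^{n_i}-\lambda_i\prod_{j<i}P_j^{l_{i,j}}-(\text{terms of higher value}),$$
where $\sigma$ is an injective map with $\sigma(i)>i$. A semivaluation with the prescribed values exists with no further hypothesis, and we give three conditions for uniqueness, one of which contains the hypothesis of \cite{K1}. The method is that of MacLane's key polynomials \cite{MacL} and Teissier's overweight deformations \cite{T2}. In section \ref{free} we use it to settle the free case in every dimension (Theorem \ref{freethm}).

{\it Let $b_1<b_2<\cdots$ be the minimal generators of a free semigroup with finitely many elements below each bound, and let $\varrho_1\le\varrho_2\le\cdots$ be the numbers $n_i\beta_i$. The semigroup is realized in dimension $d$ if and only if $b_{j+d}>\varrho_j$ for all $j$.}

One would like a criterion of this kind for all semigroups. Our main result, Theorem \ref{main}, shows that none exists.

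{\it Let $d\ge3$ and let $\X$ be a scheme of finite type over $\ZZ$. There is a numerical semigroup which is realized over an infinite field $k$ in dimension $d$ if and only if $\X(k)\ne\emptyset$.}

The bound $d\ge3$ is sharp, and no conditions on $k$ other than these can arise (Corollary \ref{converse}). The theorem is proved in sections \ref{data}--\ref{necessity}. The idea of encoding equations by configurations goes back to von Staudt and Mn\"ev \cite{Mn}, see also Vakil \cite{Va}, and one step of section \ref{construction} is modelled on Ferrand's doubling of space curves \cite{Fe}. Over finite fields we prove only that realization forces a point of $\X$, and we do not treat valuations with a nontrivial residue field extension.

Section \ref{examples} contains examples. They include semigroups realized in a single characteristic, and a semigroup which answers the question of \cite{CDK} on polynomial growth in the negative for rational valuations of equicharacteristic rings.

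\section{Preliminary results}\label{preliminaries}

A semigroup is a nonzero submonoid of $\QQ_{\ge0}$. A \emph{semivaluation} is a real valuation, trivial on $k$, which may take the value $\infty$ on nonzero elements. Its semigroup is the set of its finite values. It is rational if $\nu(f)=\nu(g)<\infty$ implies $\nu(f-\lambda g)>\nu(f)$ for some $\lambda\in k$. We write $I_t=\{f\mid\nu(f)\ge t\}$.

\begin{lemma}\label{complete}
The following conditions on a semigroup $S$ are equivalent.
\begin{itemize}
\item[(1)] $S$ is realized over $k$ in dimension $d$.
\item[(2)] $S$ is the semigroup of a rational valuation dominating an equicharacteristic noetherian local domain with residue field $k$ and embedding dimension at most $d$.
\item[(3)] $S$ is the semigroup of a rational semivaluation on $k[[x_1,\dots,x_d]]$ which is positive on the maximal ideal.
\end{itemize}
\end{lemma}

\begin{proof}
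Clearly (1) implies (2). Along a Cauchy sequence the values are eventually constant or tend to $\infty$. So a valuation as in (2) extends to the completion with the same finite values, and Cohen's structure theorem gives (3).

Assume (3). Let $C$ be the quotient by the ideal of elements of infinite value, and take $h\ne0$ in its maximal ideal. The field $k((h))$ has infinite transcendence degree over $k$ \cite{MS}. Choose $h_1,\dots,h_d\in h^2k[[h]]$ algebraically independent over the field generated by the images $\bar x_i$. The elements $\bar x_i+h_i$ are algebraically independent over $k$ and generate the maximal ideal of $C$. They generate a dense polynomial subring, whose semigroup is therefore $S$.
\end{proof}

When the variables carry weights, $\wt f$ is the least weight of a monomial of $f$, and $\init f$ is the part of $f$ of that weight. The next lemma is standard.

\begin{lemma}\label{koszul}
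Consider a polynomial, Laurent polynomial or power series ring in finitely many variables with positive rational weights. If $\init F_1,\dots,\init F_g$ is a regular sequence and $f\in(F_1,\dots,F_g)$, then $\init f\in(\init F_1,\dots,\init F_g)$.
\end{lemma}

\begin{proof}
Write $f=\sum h_iF_i$. If $\min\wt(h_iF_i)<\wt f$, the lowest terms give a syzygy of the $\init F_i$, which is a combination of Koszul syzygies. Subtracting the same combination of Koszul syzygies of the $F_i$ raises the minimum. The weights lie in a discrete group, so the minimum reaches $\wt f$ after finitely many steps.
\end{proof}

The \emph{leading monomial} of a form in $x,y$ is the one with the largest exponent of $x$. We write $L(J)$ for the ideal of leading monomials of a homogeneous ideal $J$.

\begin{lemma}\label{euclid}
Let $H,F\in k[x,y]$ be coprime forms, monic in $x$, of positive degrees $a$ and $f$. Let $j_0\ge j_1>\dots>j_s=0$ be the degrees in Euclid's algorithm for $H(x,1)$ and $F(x,1)$, where $\{j_0,j_1\}=\{a,f\}$. Then for all $r\ge 0$
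$$L(H,F)=(x^{j_i}y^{a+f-j_{i-1}-j_i}\mid 1\le i\le s),\qquad L(H,y^rF)=(x^a)+y^rL(H,F).$$
\end{lemma}

\begin{proof}
For $i\ge2$ the remainder of degree $j_i$ is $pH(x,1)+qF(x,1)$ with $\deg p\le f-j_{i-1}$ and $\deg q\le a-j_{i-1}$. Homogenizing shows that the listed monomials lie in $L(H,F)$. They generate an ideal of colength
$$\sum_{i\ge2}(j_{i-1}-j_i)(a+f-j_{i-1}-j_i)=af,$$
which is the colength of $(H,F)$. In the second formula the right side is contained in the left side, and both have colength $a(r+f)$.
\end{proof}

\section{Defining sequences}\label{defining}

Let $\beta_0,\beta_1,\dots$ be a finite or infinite sequence of positive rational numbers. Set $G_i=\sum_{j\le i}\beta_j\ZZ$ and $n_i=[G_i:G_{i-1}]$, and give the variable $Y_i$ the weight $\beta_i$. A monomial $Y_0^{l_0}\prod_{i>0} Y_i^{l_i}$ with $l_0\in\ZZ$ is \emph{standard} if $0\le l_i<n_i$ for all $i>0$. Each element of $G_i$ is the weight of exactly one standard monomial, and that monomial involves only $Y_0,\dots,Y_i$.

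For $i>0$ write the standard monomial of weight $n_i\beta_i$ as $Y_0^{-r_i}M_i$, where $M_i\in k[Y_0,\dots,Y_{i-1}]$ and $r_i\ge0$ is minimal. Fix $\lambda_i\in k\setminus\{0\}$ and set
$$B_i=Y_0^{r_i}Y_i^{n_i}-\lambda_iM_i,\qquad F_i=B_i-\Phi_i,$$
where $\Phi_i\in k[Y]$ is any polynomial with $\wt\Phi_i>\wt B_i$, possibly zero. After inverting $Y_0$ we can lower exponents from the largest index downwards. This gives the following reduction rule.
\begin{equation}\label{reduce}
\parbox{0.85\textwidth}{Modulo the $B_i$, every monomial is a nonzero multiple of the standard monomial of the same weight.}
\end{equation}
By induction, the sequence is free if and only if all $r_i$ vanish. In that case there is no need to invert $Y_0$, and we consider only standard monomials with $l_0\ge0$.

A \emph{solution} is a semivaluation $\nu$ on $k[Y]$ with $\nu(Y_i)=\beta_i$ and $\nu(F_i)=\infty$ for all $i$.

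Suppose that $\sigma:\ZZ_{>0}\to\ZZ_{>0}$ is injective, that $\sigma(i)>i$, and that $\sigma$ omits exactly $d-1$ values. Suppose also that $\Phi_i=Y_{\sigma(i)}+\Psi_i$, where $\Psi_i$ involves only variables of index less than $\sigma(i)$. Then $k[Y]/(F_i)_i=k[x_1,\dots,x_d]$, where $x_1=Y_0$ and $x_2,\dots,x_d$ are the variables with the omitted indices. The images $P_i$ of the $Y_i$ form a \emph{defining sequence in $d$ variables}. The orbit of $\sigma$ starting at $x_c$ is the \emph{$c$-th chain}. We call the sequence \emph{triangular} if, for $i$ in the $c$-th chain, $M_i$ and $\Psi_i$ are combinations of standard monomials in $Y_0$ and the $Y_j$ with $j\le i$ from the chains $2,\dots,c$.

\begin{theorem}\label{def}
A solution always exists. It is unique and rational in each of the following cases.
\begin{itemize}
\item[(a)] The sequence $\{\beta_i\}$ is free and has finitely many terms below each bound. The semigroup of the solution is then generated by the $\beta_i$.
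\item[(b)] $\inf_i(\wt\Phi_i-\wt B_i)>0$.
\item[(c)] The data give a triangular defining sequence in $d$ variables, and each chain contains infinitely many $i$ with $n_i>1$. The solution is then a valuation dominating $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$.
\end{itemize}
\end{theorem}

\begin{proof}
First let the sequence be finite, and work in $k[Y_0^{\pm1},Y_1,\dots,Y_g]$. Up to a unit, $B_i$ is monic in $Y_i$ over the earlier variables. So the $B_i$ form a regular sequence, and the standard monomials are a basis of the quotient by $(B_i)_i$. They have distinct weights, so this quotient is a domain by \eqref{reduce}. Put
$$\nu(h)=\sup\{\wt(h+f)\mid f\in(F_i)_i\}.$$
If $\init h\in(B_i)_i$, the weight of $h$ can be raised modulo $(F_i)_i$. If not, $\nu(h)=\wt h$ by Lemma \ref{koszul}. A finite supremum is attained, and $(B_i)_i$ is prime, so $\nu$ is a solution.

For an infinite sequence and $m>0$, choose $g\ge m$ such that $F_1,\dots,F_m$ involve only $Y_0,\dots,Y_g$. Let $\nu_m$ be a solution for $F_1,\dots,F_m,B_{m+1},\dots,B_g$. The limit of the $\nu_m$ in $[0,\infty]$ along a nonprincipal ultrafilter is a solution.

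For uniqueness we claim that for each $f\in k[Y]$ and each $t$ there is a finite combination $f_t$ of standard monomials such that, modulo $(F_i)_i$ and with $Y_0$ inverted, $f-f_t$ is a sum of terms of weight greater than $t$. Standard monomials have distinct weights, so every solution then satisfies $\min(\nu(f),t)=\min(\wt f_t,t)$. This gives uniqueness and rationality.

Using the $F_i$ in place of the $B_i$ in \eqref{reduce} turns a monomial into a standard term plus terms of larger weight. We repeat the process on these terms. In case (a) only finitely many weights below $t$ occur, and all of them lie in the semigroup generated by the $\beta_i$. In case (b) each round raises the weight by at least a fixed amount. So the claim holds in these cases.

In case (c) let $i$ lie in the $c$-th chain. By induction, $P_i$ is a power of $x_1$ times a monic polynomial in $x_c$ over $k[x_1^{\pm1},x_2,\dots,x_{c-1}]$, of degree $\prod n_j$, the product being over the earlier members of the chain. Indeed, $M_i$ and $\Psi_i$ have smaller degree in $x_c$ than $P_i^{n_i}$. These degrees are unbounded. By Euclidean division and induction on $c$, the standard monomials in the $P_i$ span $k[x_1^{\pm1},x_2,\dots,x_d]$. This proves the claim with $f_t=f$, and shows that $\nu(f)<\infty$ for $f\ne0$.
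\end{proof}

\begin{remark}
Theorem 5.1 of \cite{K1} is case (c) with $d=3$ and $\Psi_i=0$. To see this, in the notation of that paper insert $Q_i$ into the list $P_0,P_1,\dots$ after $P_{\max(i,\bar m_i)}$. The numbers $n_i$ are then the $q_i$ and $\bar s_i$. Some condition is needed to get a valuation: if $\nu(x)=1$, $P_1=y$, $P_{i+1}=P_i-x^i$ and $\nu(P_i)=i$ for $i\ge 1$, then $\nu((1-x)y-x)=\infty$.
\end{remark}

We also need the following form of Teissier's result on overweight deformations \cite{T2}.

\begin{corollary}\label{overweight}
Let $\beta_0,\dots,\beta_g$ be free. Every element of $C=k[[Y]]/(F_1,\dots,F_g)$ is a unique, possibly infinite, combination of standard monomials. The least weight in this combination is a rational valuation on $C$.
\end{corollary}

\begin{proof}
The reduction process converges in $k[[Y]]$, where ideals are closed. The solution extends to $C$ by continuity and assigns to each nonzero combination its least weight.
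\end{proof}

\section{Free semigroups}\label{free}

\begin{theorem}\label{freethm}
Let $S$ be a semigroup with finitely many elements below each bound, and suppose that some enumeration $\beta_0,\beta_1,\dots$ of its minimal generators is free. Let $b_1<b_2<\cdots$ be the $\beta_i$ in increasing order, and let $\varrho_1\le\varrho_2\le\cdots$ be the $n_i\beta_i$, $i>0$, in increasing order. For any field $k$, the semigroup $S$ is realized over $k$ in dimension $d$ if and only if $b_{j+d}>\varrho_j$ for all $j\ge1$ for which $b_{j+d}$ is defined.
\end{theorem}

\begin{proof}
Assume the inequalities. Let $\Phi_i$ be the variable of weight $b_{j+d}$ when $n_i\beta_i$ is the $j$-th term of $\{\varrho_j\}$, and let $\Phi_i=0$ if there is no such variable. By Theorem \ref{def}(a), $k[Y]/(F_i)_i$ has a rational semivaluation with semigroup $S$. In this ring each variable of weight $b_{j+d}$ is a binomial in variables of smaller weight. So the ring is generated by at most $d$ variables. Extend the semivaluation to power series and apply Lemma \ref{complete}.

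Conversely, let $\nu$ be a rational semivaluation on $R=k[[x_1,\dots,x_d]]$ with semigroup $S$. Choose $y_i\in R$ of value $\beta_i$ and put $t=b_{j+d}$. The standard monomials in the $y_i$ of weight at most $t$ are a basis of $R_t=R/\{f\mid\nu(f)>t\}$. Consider the surjection $k[Y_i\mid\beta_i\le t]\to R_t$.

Its kernel contains all monomials of weight greater than $t$. For each $i$ with $n_i\beta_i\le t$ it also contains an element $F_i=B_i-\Phi_i$, for a suitable $\lambda_i$, where $\Phi_i=0$ if $n_i\beta_i=t$. Modulo these elements the standard monomials span, so these elements generate the kernel. Since the generators of $S$ are minimal, no $B_i$ has a linear term. So only the $F_i$ with $n_i\beta_i<t$ can have linear terms, and the embedding dimension of $R_t$ is at least
$$j+d-\#\{i>0\mid n_i\beta_i<t\}.$$
It is also at most $d$. Hence $\varrho_j<t$.
\end{proof}

\section{Construction of numerical data}\label{data}

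The following theorem is proved in sections \ref{construction} and \ref{necessity}.

\begin{theorem}\label{main}
Let $d\ge3$ and let $\X$ be a scheme of finite type over $\ZZ$. There is a numerical semigroup $S$ with the following properties.
\begin{itemize}
\item[(1)] If $k$ is infinite and $\X(k)\ne\emptyset$, then $S$ is realized over $k$ in dimension $d$.
\item[(2)] If $S$ is realized over a field $k$ in dimension $d$, then $\X(k)\ne\emptyset$.
\end{itemize}
\end{theorem}

If $\X$ is empty, we can take the semigroup generated by $d+1,\dots,2d+1$. Elements with these $d+1$ values are independent modulo the square of the maximal ideal. From now on $\X$ is not empty.

In this section we replace the equations of $\X$ by conditions on products of truncated series. Write $q(a,b,c)=ab+bc+ca$.

\begin{lemma}\label{normal}
There is a finite system in unknowns $a_i$ which is solvable in a field $k$ if and only if $\X(k)\ne\emptyset$, and which consists of the following conditions.
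\begin{itemize}
\item[(L)] Equations $\sum_{i\in P}a_i=\sum_{i\in P'}a_i$, where $P$ and $P'$ are disjoint and $|P|=|P'|\in\{1,2\}$.
\item[(Q)] For each of a nonempty family of disjoint sextuples $(i_1,i_2,i_3,j_1,j_2,j_3)$ of distinct indices, the equations
$$a_{i_1}+a_{i_2}+a_{i_3}=a_{j_1}+a_{j_2}+a_{j_3},\qquad q(a_{i_1},a_{i_2},a_{i_3})=q(a_{j_1},a_{j_2},a_{j_3}).$$
For one special sextuple the second equation is replaced by its negation.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $\X$ by the disjoint union of a finite affine cover. Introducing unknowns for intermediate results, we may assume that all equations have the form $t_i+t_j=t_l$, $t_it_j=t_l$ or $t_0=1$. Replace the last two kinds by $t_it_j-t_0t_l=0$ and $t_0^2\ne0$. Every nonlinear condition now concerns an expression $\ell_1\ell_2+\ell_3\ell_4$ in integral linear forms.

For each such condition introduce six unknowns, set equal by linear equations to
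$$0,\quad \ell_1+\ell_2,\quad \ell_2+\ell_3+\ell_4;\qquad \ell_1,\quad \ell_2+\ell_3,\quad \ell_2+\ell_4.$$
The two triples have the same sum, and their values of $q$ differ by $\ell_1\ell_2+\ell_3\ell_4$. Break all linear equations into equations $t_i=t_j$ and $t_i+t_j=t_l$, using copies of unknowns to keep the indices distinct. Finally substitute $t_i=a_i-a_*$, with a new unknown $a_*$. The linear equations take the form (L), and the conditions (Q) are invariant under this translation.
\end{proof}

Let $\UU(k)$ be the multiplicative group of the elements $c=1+c_1\tau+c_2\tau^2$ of $k[\tau]/(\tau^3)$. For $o\in\{0,1\}$ let $\kappa_o(c)$ be the least $j$ with $o<j\le2$ and $c_j\ne0$, and let $\kappa_o(c)=3$ if there is no such $j$. Thus $\kappa_0(c)=3$ means $c=1$, and $\kappa_1(c)=3$ means $c_2=0$.

\begin{lemma}\label{lattice}
There are a lattice $\Lambda$, a finite set $W\subset\Lambda$, a homomorphism $\varepsilon:\Lambda\to\ZZ$ with $\varepsilon(W)\subset\{0,1\}$, and a function $\kappa:W\to\{2,3\}$ with the following properties. Call $g:W\to\UU(k)$ admissible if $\kappa_{\varepsilon(\omega)}(g(\omega))=\kappa(\omega)$ for all $\omega\in W$.
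\begin{itemize}
\item[(1)] If $k$ is infinite and $\X(k)\ne\emptyset$, some homomorphism $\Lambda\to\UU(k)$ is admissible on $W$.
\item[(2)] Suppose $g$ is admissible and its product over three distinct elements of $W$ depends only on their sum. Then $\X(k)\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a generator $\omega_i$ for each unknown and two generators $\eta,\eta'$ for each equation (L). Impose the relations
$$\eta+\sum_{i\in P}\omega_i=\eta'+\sum_{i\in P'}\omega_i,\qquad \omega_{i_1}+\omega_{i_2}+\omega_{i_3}=\omega_{j_1}+\omega_{j_2}+\omega_{j_3},$$
one for each equation (L) and one for each sextuple. The resulting group $\Lambda$ is free on the generators other than the $\eta'$ and the $\omega_{j_3}$. The generators are distinct in $\Lambda$, because a nonzero relation among the $\omega_i$ alone has at least six terms. Let $W$ be the set of generators. Put $(\varepsilon,\kappa)=(0,2)$ on all $\eta$ and $\eta'$. Put $(\varepsilon,\kappa)=(1,3)$ on all $\omega_i$, except that $(\varepsilon,\kappa)=(1,2)$ on the element $\omega_{j_3}$ of the special sextuple.

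The coefficient $c_1$ is additive on $\UU(k)$, and the coefficient $c_2$ of $(1+a\tau)(1+b\tau)(1+c\tau)$ is $q(a,b,c)$. In (2), it follows that the $a_i=c_1(g(\omega_i))$ solve the system of Lemma \ref{normal}. Here a relation with $|P|=1$ is first padded with one more element of $W$.

For (1), take a solution $(a_i)$. On the basis of $\Lambda$ set $g(\omega_i)=1+a_i\tau$ and $g(\eta)=1+c\tau^2$, where $c\ne0$ is chosen so that $c_2(g(\eta'))\ne0$. This homomorphism is admissible.
\end{proof}

Given integers $e,e_1,\dots,e_m$ and a set $I\subset\{1,\dots,m\}$, put $o(I)=\sum_{i\in I}e_i-e$. We call $I$ a \emph{test} if $o(I)\in\{0,1\}$.

\begin{proposition}\label{tests}
There are integers $e,e_1,\dots,e_m\ge2$ with $o(I)\ne-1$ for all $I$, and a number $\kappa(I)\in\{2,3\}$ for each test $I$, such that the conditions
\begin{equation}\label{testeq}
\kappa_{o(I)}\Big(w\prod_{i\in I}u_i\Big)=\kappa(I)\quad\text{for all tests }I
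\end{equation}
on $w,u_1,\dots,u_m\in\UU(k)$ have the following properties.
\begin{itemize}
\item[(1)] If $k$ is infinite and $\X(k)\ne\emptyset$, they have a solution with $w=1$.
\item[(2)] If they have a solution, then $\X(k)\ne\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of sums of three distinct elements of $W$. Choose homomorphisms $\pi_1,\dots,\pi_5:\Lambda\to\ZZ$ with sum $\varepsilon$ such that
\begin{itemize}
\item[--] $|\sum_j\pi_j(\omega^{(j)})|\ge2$ for $\omega^{(1)},\dots,\omega^{(5)}\in W$ not all equal;
\item[--] $|\pi_j(s-s')|\ge2$ for all $j$ and all $s\ne s'$ in $\Sigma$.
\end{itemize}
This is possible because these are finitely many nonconstant affine functions of $(\pi_1,\dots,\pi_4)$. Let $C_j=h^6+h^j$ with $h$ a large integer, and let $e=C_1+\dots+C_5$. As index set take $(W\sqcup\Sigma)\times\{1,\dots,5\}$, and put
$$e_{(\omega,j)}=C_j+\pi_j(\omega),\qquad e_{(s,j)}=e-3C_j-\pi_j(s).$$
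For large $h$ all these numbers are at least 2.

Suppose $|o(I)|\le1$. Let $I$ contain $p_j$ indices of the form $(\omega,j)$ and $q_j$ of the form $(s,j)$, and put $\bar q=\sum q_j$. Up to a term bounded independently of $h$,
$$o(I)=\sum_j(p_j+\bar q-3q_j-1)C_j.$$
Hence $p_j=1-\bar q+3q_j$ for all $j$. Summing gives $\bar q\le2$. The value $\bar q=2$ is impossible, since then some $q_j$ is $0$ and $p_j<0$. So $\bar q$ is 0 or 1, and by the choice of the $\pi_j$ the set $I$ has one of two forms:
\begin{itemize}
\item[--] $I=\{\omega\}\times\{1,\dots,5\}$. Then $o(I)=\varepsilon(\omega)$, and we set $\kappa(I)=\kappa(\omega)$.
\item[--] $I=\{\omega,\omega',\omega'',s\}\times\{j\}$ with $s=\omega+\omega'+\omega''$. Then $o(I)=0$, and we set $\kappa(I)=3$.
\end{itemize}

Given an admissible homomorphism $g$, put $u_{(\omega,1)}=g(\omega)$ and $u_{(s,1)}=g(s)^{-1}$, and let all the other unknowns be 1. This proves (1).

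Given a solution of \eqref{testeq}, put $g(\omega)=w\prod_ju_{(\omega,j)}$. The tests of the first kind say that $g$ is admissible. Those of the second kind give
$$g(\omega)g(\omega')g(\omega'')=w^3\prod_j(wu_{(s,j)})^{-1},$$
which depends only on $s$. Now (2) follows from Lemma \ref{lattice}.
\end{proof}

\section{Construction of the semigroup}\label{construction}

We keep the data of Proposition \ref{tests}. The semigroup will record the leading monomials of an ideal with two generators, and the tests will be read from the first step of Euclid's algorithm.

Choose distinct odd primes $n_i>e_i$. Choose integers $D_i$ prime to $n_i$ such that the numbers $\delta_i=D_i/n_i$ satisfy $\delta_1>e$ and $\delta_{i+1}>2D_i$. Put
$$N=\prod n_i,\qquad b=\sum D_i,\qquad a=b+e,\qquad a'=b+\sum\delta_i,\qquad T=a+3b.$$
Note that $b<a<a'$. Choose an odd integer $A\ge N(T+3)$ with $A\equiv-1\pmod N$. Give the variables $x,y,Z_1,\dots,Z_m$ the \emph{degrees} $1,1,\delta_1,\dots,\delta_m$ and the \emph{weights}
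$$\wt x=A,\qquad \wt y=A+1,\qquad \wt Z_i=A\delta_i+(D_i-e_i)/n_i.$$
The weight of $Z_i$ has denominator $n_i$, and $Z_i^{n_i}$ has the same degree and weight as $x^{e_i}y^{D_i-e_i}$. So the weights generate a free semigroup $S'$. Its standard monomials are the $x^\alpha y^\beta Z^l$ with $\beta<A$ and $l_i<n_i$. Those with $\alpha=0$ have weight less than $2A^2$.

A monomial of degree $n$ has weight in $[An,An+n]$. For $n\in\frac1N\ZZ$ with $n\le T$, the weights of the monomials of degree $n$ therefore form the set
$$S'_n=S'\cap[An,A(n+\tfrac1N)),$$
which we call \emph{row $n$}. Distinct rows are at distance at least 3. The degree of a standard monomial determines $l$, so consecutive elements of a row differ by 1.

For the rest of this section $k$ is infinite and $\X(k)\ne\emptyset$. Such a field exists because $\X$ is not empty. Take a solution of \eqref{testeq} with $w=1$, and view each $u_i$ as a polynomial of degree at most 2. Put
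$$\tilde u_i=x^{e_i}u_i(y/x),\qquad U_i=y^{D_i-e_i}\tilde u_i,\qquad r(I)=\sum_{i\in I}(D_i-e_i).$$

\begin{lemma}\label{generic}
There are forms $H,K\in k[x,y]$ of degrees $a,b$, monic in $x$, with the following property. For every $I$, the form $F_I=K\prod_{i\in I}\tilde u_i$ has degree $a+o(I)$, and the degrees of the nonzero remainders in Euclid's algorithm for $H(x,1)$ and $F_I(x,1)$ are
\begin{itemize}
\item[--] all $j$ with $0\le j<\min(a,a+o(I))$, if $I$ is not a test;
\item[--] all $j$ with $0\le j\le a+o(I)-\kappa(I)$, if $I$ is a test.
\end{itemize}
\end{lemma}

\begin{proof}
Set $y=1$ and write $o=o(I)$. Let $\mathcal P$ be the affine space of pairs $(H,K)$ of monic polynomials of degrees $a,b$ whose first two coefficients after the leading one agree. An integer $j<\min(a,a+o)$ is the degree of a remainder if and only if the $j$-th principal subresultant of $H$ and $F_I$ is nonzero \cite[Section 6.10]{GG}.

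Suppose that $\max(a,a+o)-j\ge3$. We show that this subresultant does not vanish identically on $\mathcal P$. It is enough to find a point over the algebraic closure at which $\gcd(H,F_I)$ has degree $j$.

If $a-j\ge3$, take $K=x^b$ and $H=\Theta H_1$, where $\Theta$ is a monic factor of $F_I$ of degree $j$. The condition $(H,K)\in\mathcal P$ fixes two coefficients of the monic polynomial $H_1$ and leaves its constant term free. Choose that term so that $H_1$ is prime to $F_I$.

If $a+o-j\ge3$, let $\Theta$ be a monic factor of degree $j$ of $x^{b-3}\prod_{i\in I}\tilde u_i$, and let $H_1$ be monic of degree $a-j$ and prime to this product. Take $H=\Theta H_1$ and $K=x^{b-3}K_1$ with $K_1$ a monic cubic. Again the constant term of $K_1$ is free, and we choose it so that $K_1$ is prime to $H_1$.

Since $k$ is infinite, all these subresultants are nonzero at some point of $\mathcal P(k)$. As $o\ne-1$, it remains to treat $j\ge a+o-2$ when $I$ is a test. With $\tau=1/x$ we have $F_I/H=x^o(1+c_1\tau+c_2\tau^2+\cdots)$, where the series is congruent to $\prod_{i\in I}u_i$ modulo $\tau^3$. By \eqref{testeq}, the first remainder has degree $a+o-2$ if $\kappa(I)=2$, and smaller degree if $\kappa(I)=3$.
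\end{proof}

Let $B=k[x,y,Z]/(Z_i^{n_i}-U_i)_i$, graded by degree. It is free over $k[x,y]$ on the $Z^l$ with $l_i<n_i$. The element $G=KZ_1\cdots Z_m$ has degree $a'$, and
\begin{equation}\label{ideal}
(H,G)B=\bigoplus_l\,(H,\,y^{r(I_l)}F_{I_l})\,Z^l,\qquad\text{where } I_l=\{i\mid l_i=0\}.
\end{equation}
The two forms in each summand are coprime and have degrees $a$ and at most $2b$. Also $\deg Z^l<b$. So $(H,G)B$ contains all elements of degree at least $T$, and $H,G$ is a regular sequence in $B$.

For $n\le T$ let $E_n\subset S'_n$ be the set of weights of the leading monomials of the elements of degree $n$ of $(H,G)B$. Let $E$ be the union of the $E_n$ and of all elements of $S'$ beyond row $T$. Then $|S'\setminus E|=\dim_kB/(H,G)$. For a test $I$ put
$$Z_I=\prod_{i\in I}Z_i^{n_i-1},\qquad Z'_I=\prod_{i\notin I}Z_i,\qquad s_I=\wt(x^{a+o(I)}y^{r(I)}Z'_I).$$

\begin{lemma}\label{E}
The set $E$ does not depend on $k$ or on the choice of $u_i$, $H$, $K$. It has the following properties.
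\begin{itemize}
\item[(1)] Its least element is $aA$. The least element of $E\setminus(aA+S')$ is $s_*=\wt(x^bZ_1\cdots Z_m)$.
\item[(2)] $|E_n|=|S'_{n-a}|+|S'_{n-a'}|$ for $n<a+a'$.
\item[(3)] If $I$ is a test and $n=a'+\deg Z_I$, then $n<a+a'$, $s_I=s_*+\wt Z_I$ and
$$E_n=\{s_I-r(I),\,s_I-r(I)+1,\,\dots,\,s_I+o(I)\}\cup\{s_I+\kappa(I)\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Independence follows from \eqref{ideal} and Lemmas \ref{euclid} and \ref{generic}. The ideal $(H,G)B$ agrees with $HB$ in degrees below $a'$. In degree $a'$ it has the one further leading monomial $x^bZ_1\cdots Z_m$, which is not divisible by $x^a$. This gives (1). The only syzygy of $H,G$ is the Koszul syzygy, of degree $a+a'$, which gives (2).

In (3) we have $\deg Z_I<b<a$. The degree $n$ part of \eqref{ideal} is $Z'_I$ times the part of degree $a+o+r$ of $(H,y^rF_I)$, where $o=o(I)$ and $r=r(I)$. By Lemmas \ref{euclid} and \ref{generic}, its leading monomials are the multiples of $x^a$ and $x^{a+o-\kappa(I)}y^{r+\kappa(I)}$.
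\end{proof}

Choose distinct primes $p_1,\dots,p_{d-3}$ not dividing $2N$. Put $\gamma=6A^2+A/2$ and $\gamma_j=4A^2+1/p_j$, and define
$$S=\big(S'\cup(\gamma+E)\big)+\gamma_1\NN+\dots+\gamma_{d-3}\NN.$$
The next proposition shows that $S$ is a semigroup and proves part (1) of Theorem \ref{main}. The denominators in $S$ are bounded, so $S$ becomes a numerical semigroup after scaling.

\begin{proposition}\label{sufficient}
We have $S'+E\subset E$, and $S$ is realized over $k$ in dimension $d$.
\end{proposition}

\begin{proof}
Give a new variable $\xi$ the weight $\gamma$. Let $C$ be the quotient of $k[[x,y,Z,\xi]]$ by the relations
\begin{gather*}
y^A-x^{A+1}=\xi H,\qquad Z_i^{n_i}-U_i=Z_{i+1}\quad(i<m),\\
Z_m^{n_m}-U_m=\xi G,\qquad \xi^2=x^{12A+1}.
\end{gather*}
The number $\gamma$ has order 2 modulo $\frac1N\ZZ$, so Corollary \ref{overweight} applies. It gives a rational valuation $\nu$ on $C$ with semigroup $S'\cup(\gamma+S')$. It also gives $C=V\oplus\xi V$, where $V$ is the space of series in the standard monomials of $S'$.

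We first compute the values of $J=(H,G)C$. Let $\bb\subset k[[x,y,Z]]$ be generated by $H$, $G$, $Z_m^{n_m}-U_m$ and the $Z_i^{n_i}-U_i-Z_{i+1}$. Their parts of lowest degree form a regular sequence with quotient $B/(H,G)$. By Lemma \ref{koszul}, applied to the degrees, $\bb$ has colength $|S'\setminus E|$ and contains every monomial of degree at least $T$. Consequently $J$ contains these monomials, and $C/(J+\xi C)=k[[x,y,Z]]/\bb$.

A homogeneous element of $(H,G)B$ of degree $n\le T$ lifts to an element of $J$ which differs from it by terms beyond row $n$. Hence $\nu(J)\supset E$. The ideal $J+\xi C$ has colength $|S'\setminus E|$, and its values include $E\cup(\gamma+S')$. So it has no other values. In particular $S'+E\subset E$.

Let $C_0$ be the image of $k[[x,y,Z_1]]$ in $C$. It contains all $Z_i$, and also $\xi H$ and $\xi G$. Since $\xi^2=x^{12A+1}$, it contains $V+\xi J$. Conversely, modulo $\xi J$ the relations reduce any series in $x,y,Z$ to an element of $V$. So $C_0=V+\xi J$, and its semigroup contains $S'\cup(\gamma+E)$.

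Write an element of $C_0$ as $h_0+\xi(h_1+\xi h_2)$, with $h_0,h_1,h_2\in V$ and $h_1+\xi h_2\in J$. It equals $(h_0+x^{12A+1}h_2)+\xi h_1$. The first summand is zero or has value in $S'$. The second is zero or has value in $\gamma+E$, because $h_1\in V\cap(J+\xi C)$. So the semigroup of $C_0$ is $S'\cup(\gamma+E)$.

Finally adjoin $t_1,\dots,t_{d-3}$ to $C_0$, with $t_j^{p_j}=x^{4Ap_j-1}y$ and $\nu(t_j)=\gamma_j$. The monomials $t^l$ with $l_j<p_j$ form a basis over $C_0$, and their values are distinct modulo $\frac1{2N}\ZZ$. We obtain a rational valuation with semigroup $S$ on a complete local domain of embedding dimension at most $d$. Now apply Lemma \ref{complete}.
\end{proof}

\section{Properties of valuations with semigroup $S$}\label{necessity}

We now prove part (2) of Theorem \ref{main}. Let $k$ be any field. Let $\nu$ be a rational semivaluation with semigroup $S$ on $R=k[[x_1,\dots,x_d]]$, positive on the maximal ideal $\mathfrak m$. Choose $x,y,Z_i\in R$ whose values are the weights of section \ref{construction}, and choose $t_j\in R$ of value $\gamma_j$. Put
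$$\aa=(x^{4A},t_1,\dots,t_{d-3}),\qquad \Omega=(4A^2+S')\cup\bigcup_j(\gamma_j+S').$$
Below $8A^2$ the semigroup $S$ is contained in $S'\cup\Omega\cup(\gamma+E)$, and $\gamma+E$ is disjoint from $S'\cup\Omega$. Every element of $S'$ larger than $6A^2$ lies in $\Omega$.

\begin{lemma}\label{twogen}
Below $8A^2$ the values of $\aa$ are exactly the elements of $\Omega$. The module $(I_\gamma+\aa)/\aa$ is generated by two elements.
\end{lemma}

\begin{proof}
Since $S$ agrees with $S'$ below $4A^2$, every element of $R$ is a combination of standard monomials $\mu$ modulo $I_{4A^2}$. So, modulo $I_{8A^2}$, every element of $\aa$ is a combination of the elements $x^{4A}\mu$ and $t_j\mu$. These have distinct values, which run through $\Omega$. This proves the first claim.

Let $\tilde I=I_\gamma+\aa$. By the first claim, the standard monomials $x^\alpha y^\beta Z^l$ with $\alpha<4A$ form a basis of $R/\tilde I$. Map a power series ring in $m+2$ variables onto $R/\tilde I$ by sending the variables to $x,y,Z_1,\dots,Z_m$. By rationality, the kernel contains $m+1$ elements $B_i-\Phi_i$ as in section \ref{defining}, for the free semigroup $S'$. It also contains the $4A$-th power of the first variable. Modulo these $m+2$ elements the monomials above span, so these elements generate the kernel.

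Thus $R/\tilde I$ is an artinian complete intersection. This property does not depend on the presentation as a quotient of a regular local ring \cite[Theorem 2.3.3]{BH}. Hence $\tilde I$ is generated by $d$ elements. The $d-2$ generators of $\aa$ have distinct values less than $4A^2+1$, while all values on $\mathfrak m\tilde I$ are at least $4A^2+A$. So they are part of a minimal system of generators of $\tilde I$.
\end{proof}

Let $\theta=\gamma+2AT$, which is less than $8A^2$, and let
$$\M=(I_\gamma+\aa)/(I_\theta+\aa).$$
By Lemma \ref{twogen}, a nonzero $f\in\M$ has a representative with value in $\gamma+E$, and no representative has a larger value. Denote this value by $\gamma+v(f)$, and put $v(0)=\infty$. The finite values of $v$ are the elements of $E\cap[0,2AT)$. Two elements with the same finite value have a linear combination of larger value. Since $S'+E\subset E$, for $h\in R$ we have
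\begin{equation}\label{mult}
v(hf)=\nu(h)+v(f)\ \text{ if the right side is less than }2AT,
\end{equation}
and $hf=0$ otherwise.

\begin{lemma}\label{independent}
The module $\M$ has generators $f_1,f_2$ with $v(f_1)=aA$ and $v(f_2)=s_*$. Let $n\in\frac1N\ZZ$ with $n<a+a'$. Consider the elements $\mu f_1$ and $\mu'f_2$, where $\mu$ and $\mu'$ are standard monomials of degrees $n-a$ and $n-a'$. Every nontrivial linear combination of them has value in $E_n$.
\end{lemma}

\begin{proof}
Take two generators with $v(f_1)\le v(f_2)$. Then $v(f_1)=\min E=aA$. Subtract multiples of $f_1$ from $f_2$ as long as $v(f_2)\in aA+S'$. When this process stops, every value of $v$ smaller than $v(f_2)$ lies in $aA+S'$. So $v(f_2)=s_*$ by Lemma \ref{E}(1).

Put $n^+=n+\frac1N$. The generators define a surjection
$$R/I_{A(n^+-a)}\oplus R/I_{A(n^+-a')}\longrightarrow \M/\{f\mid v(f)\ge An^+\}.$$
By Lemma \ref{E}(2) the two sides have the same dimension, so the map is injective. A combination as in the statement therefore has value in $[An,An^+)$.
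\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We construct a solution of \eqref{testeq}. Write $\tau=y/x$. In each congruence below the two sides have the same value, and $\equiv$ means that the value of their difference exceeds it by at least 3.

Consecutive elements of a row differ by 1, and distinct rows are at distance at least 3. Working in rows $D_i$ and $a+a'+2$, we find polynomials $u_i,w\in k[\tau]$ of degree at most 2, with nonzero constant terms, such that
$$Z_i^{n_i}\equiv x^{e_i}y^{D_i-e_i}u_i(\tau),\qquad x^{a+2}f_2\equiv x^{b+2}w(\tau)Z_1\cdots Z_mf_1.$$
The right sides make sense in $R$ and $\M$ because $e_i\ge2$.

Let $I$ be a test, and put $o=o(I)$ and $r=r(I)$. Let $c_0+c_1\tau+c_2\tau^2$ be the truncation of $w\prod_{i\in I}u_i$. Multiply the second congruence by $Z_I$ and substitute the first. Since $b+\sum_{i\in I}e_i=a+o$, we get
$$x^{a+2}Z_If_2\equiv x^{a+2+o}y^r(c_0+c_1\tau+c_2\tau^2)Z'_If_1.$$
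Both sides have value $(a+2)A+s_I$. This lies in a row of degree at most $T$, so \eqref{mult} applies throughout. Put
$$h=Z_If_2-\sum_{j\le o}c_jx^{o-j}y^{r+j}Z'_If_1.$$
The last congruence and \eqref{mult} show that
$$\min(v(h)-s_I,\,3)=\kappa_o\big(1+(c_1/c_0)\tau+(c_2/c_0)\tau^2\big).$$
In particular $v(h)>s_I+o$.

On the other hand, $v(h)\in E_n$ for $n=a'+\deg Z_I$, by Lemma \ref{independent}. By Lemma \ref{E}(3), the only element of $E_n$ larger than $s_I+o$ is $s_I+\kappa(I)$. Hence $w/w(0)$ and the $u_i/u_i(0)$ satisfy \eqref{testeq}. Proposition \ref{tests} gives $\X(k)\ne\emptyset$.
\end{proof}

\section{Consequences and examples}\label{examples}

\begin{corollary}\label{converse}
Let $d\ge3$. A class of infinite fields is the class of infinite fields over which some numerical semigroup is realized in dimension $d$ if and only if it has the form $\{k\mid\X(k)\ne\emptyset\}$, with $\X$ of finite type over $\ZZ$.
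\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. For the other, let $S$ be a numerical semigroup, and let $c$ exceed all its gaps and minimal generators. The completed ring of a rational valuation with value group $\ZZ$ is $k[[t]]$. So, by Lemma \ref{complete}, $S$ is realized over $k$ in dimension $d$ if and only if there are $d$ elements of $tk[t]/(t^{c+1})$ generating an algebra whose set of orders is $S\cap[0,c]$. This prescribes the ranks of finitely many matrices whose entries are integral polynomials in the coefficients. Such a condition is a finite union of locally closed conditions over $\ZZ$.
\end{proof}

\begin{example}
Let $d\ge3$ and let $p$ be a prime. Taking $\X=\operatorname{Spec}\ZZ/p\ZZ$ gives a numerical semigroup which is realized in dimension $d$ over an infinite field exactly when the characteristic is $p$. Taking $\X=\operatorname{Spec}\ZZ[1/p]$ gives one which is realized exactly when the characteristic is not $p$. Taking $\X=\operatorname{Spec}\ZZ[t]/(t^2+1)$ and $d=3$ gives the semigroup of a complex space branch which is not the semigroup of any branch in $\mathbb R[[t]]^3$.
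\end{example}

\begin{example}
The passages between $\X$ and $S$ are effective. Emptiness of $\X$ is decidable, and Lemmas \ref{euclid} and \ref{generic} describe $E$ explicitly. Hence deciding which numerical semigroups are realized over $\QQ$ in dimension 3 is equivalent to Hilbert's tenth problem over $\QQ$.
\end{example}

\begin{example}
The sequence $8,12,14,25$ is free, and the numbers $n_i\beta_i$ are $24,28,50$. None of the inequalities $\beta_{i+1}>n_i\beta_i$ holds. Still $25>24$, so by Theorem \ref{freethm} this semigroup is realized in dimension 3 over every field.
\end{example}

\begin{example}
Cutkosky, Dalili and Kashcheyeva \cite{CDK} ask whether every well ordered semigroup of polynomial growth is the semigroup of a valuation dominating a noetherian local domain. Let $\Pi_1,\Pi_2,\dots$ be disjoint sets of primes with $|\Pi_j|=j$. Let $T_1<T_2<\cdots$ be integers such that $T_j$ is at least the product of the primes in $\Pi_1\cup\dots\cup\Pi_j$. Let $S$ be generated by 1 and the numbers $T_j+1/p$ with $p\in\Pi_j$.

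The elements of $S\cap[0,t]$ have a common denominator at most $t$ when $t\ge1$, so $|S\cap[0,t]|\le t^2+1$. The generators are minimal and free, and the generator $T_j+1/p$ has $n_i\beta_i=pT_j+1$. Below $T_j+1$ there are at least $j+1$ more generators than numbers $n_i\beta_i$. So the inequalities of Theorem \ref{freethm} fail for every $d$. By Lemma \ref{complete}, $S$ is not the semigroup of a rational valuation dominating any equicharacteristic noetherian local domain.
\end{example}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Ca} J. Castellanos, \emph{The semigroup of a space curve singularity}, Pacific J. Math. 221 (2005), 227--251.

\bibitem{CDK} S. D. Cutkosky, K. Dalili and O. Kashcheyeva, \emph{Growth of rank 1 valuation semigroups}, arXiv:0809.3507.

\bibitem{CT} S. D. Cutkosky and B. Teissier, \emph{Semigroups of valuations on local rings}, Michigan Math. J. 57 (2008).

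\bibitem{CV} S. D. Cutkosky and P. A. Vinh, \emph{Valuation semigroups of two dimensional local rings}, Proc. London Math. Soc. 108 (2014), 350--384.

\bibitem{Fe} D. Ferrand, \emph{Courbes gauches et fibr\'es de rang 2}, C. R. Acad. Sci. Paris 281 (1975).

\bibitem{GG} J. von zur Gathen and J. Gerhard, \emph{Modern computer algebra}, Cambridge University Press, 1999.

\bibitem{K1} O. Kashcheyeva, \emph{Constructing examples of semigroups of valuations}, arXiv:1507.04669.

\bibitem{K2} O. Kashcheyeva, \emph{Generating sequences of rank 1 valuations}, arXiv:2407.08293.

\bibitem{MacL} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936).

\bibitem{MS} S. MacLane and O. F. G. Schilling, \emph{Zero-dimensional branches of rank one on algebraic varieties}, Ann. of Math. 40 (1939).

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988.

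\bibitem{Mog} M. Moghaddam, \emph{Realization of a certain class of semi-groups as value semi-groups of valuations}, arXiv:0805.4056.

\bibitem{Mon} R. Montgomery, \emph{The honest embedding dimension of a numerical semigroup}, arXiv:2403.00588.

\bibitem{Sp} M. Spivakovsky, \emph{Valuations in function fields of surfaces}, Amer. J. Math. 112 (1990).

\bibitem{T1} B. Teissier, Appendix to O. Zariski, \emph{Le probl\`eme des modules pour les branches planes}, Hermann, Paris, 1986.

\bibitem{T2} B. Teissier, \emph{Overweight deformations of affine toric varieties and local uniformization}, arXiv:1401.5204.

\bibitem{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\end{thebibliography}

\end{document}
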